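\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Strichartz estimates in Wiener amalgam spaces]
{A short proof of the Strichartz estimates in Wiener amalgam spaces for the wave propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a short proof of the Strichartz estimates in Wiener amalgam spaces
which Kim, Koh and Seo obtained for the wave propagator $e^{it\sqrt{-\Delta}}$.
Their argument bounds the integral kernel through Bessel functions and then computes its amalgam norm region by region.
We need neither step. We instead apply one classical Strichartz estimate to the wave multiplied by the window,
integrate over all positions of the window by Plancherel's theorem, and conclude by H\"older's inequality.
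This also gives a larger range of exponents.
An elementary proof of the classical estimate required for their theorem is included.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $n\ge2$ and write $U(t)=e^{it\sqrt{-\Delta}}$ for the wave propagator on $\mathbb{R}^n$.
The classical \textit{Strichartz estimates} assert that
\begin{equation}\label{classical}
\|U(t)f\|_{L_t^qL_x^r}\lesssim\|f\|_{\dot H^\sigma}
\end{equation}
whenever the pair $(q,r)$ is wave-admissible with regularity $\sigma$, by which we mean that $2\le q\le\infty$, $2\le r<\infty$,
\begin{equation}\label{adm}
\frac2q+\frac{n-1}r\le\frac{n-1}2\quad\text{and}\quad\frac1q+\frac nr=\frac n2-\sigma.
\end{equation}
They go back to Strichartz \cite{Str}, and the full range is due to \cite{GV,LS,KT}.

Wiener amalgam spaces, introduced by Feichtinger \cite{F}, have one exponent for local integrability and another for decay at infinity.
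Strichartz estimates in these spaces were developed for the Schr\"odinger propagator by Cordero and Nicola \cite{CN,CN2}; see also \cite{KKS}.
For waves, Tao \cite[Section 3]{T} proved frequency-localized estimates on a bounded time interval in amalgams with local component $L^2$.
The global-in-time estimates considered here are those of Kim, Koh and Seo \cite{KKS2}.

The proof in \cite{KKS2} runs the $TT^*$ argument inside the amalgam spaces.
It obtains pointwise bounds for the kernel of $|\nabla|^{-2\sigma}U(t)$ from the asymptotics of Bessel functions.
It then integrates these bounds, distinguishing many cases according to the size of $t$ and the position of the window relative to the light cone.
The later work \cite{KLS} on the Dirac flow bounds the kernel by a dyadic decomposition and has a similar case analysis.

Our observation is that no kernel has to be measured in an amalgam norm.
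A single estimate of the form \eqref{classical} supplies all the decay in time.
What remains is an amalgam bound on time intervals of fixed length, with no decay at all.
This bound follows from the same estimate \eqref{classical}, Sobolev's inequality, and the triangle inequality $\big||\xi-\eta|-|\xi|\big|\le|\eta|$.

Let us fix the notation. Take a nonzero window $\varphi\in C_0^\infty$ supported in the unit ball, and put $\tau_y\varphi=\varphi(\cdot-y)$.
For $1\le p,q\le\infty$ the norm of the Wiener amalgam space $W(p,q)$ is
\begin{equation*}
\|f\|_{W(p,q)}=\big\|\,\|f\tau_y\varphi\|_{L^p}\big\|_{L^q_y}.
\end{equation*}
The norm of $u$ in $W(\widetilde q,q)_tW(\widetilde r,r)_x$ is the $W(\widetilde q,q)$-norm of $t\mapsto\|u(t)\|_{W(\widetilde r,r)}$.
Whatever the window, the $W(p,q)$-norm is equivalent to the $\ell^q$-norm of the $L^p$-norms over the unit lattice cubes (see \cite{F,H}).
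Only two properties will be used:
\begin{itemize}
\item \textit{Equal exponents}; by Fubini's theorem,
\begin{equation}\label{equal}
\|f\|_{W(p,p)}=\|\varphi\|_{L^p}\|f\|_{L^p}.
\end{equation}
\item \textit{Inclusion}; for $q_0\le q_1$ we have $\ell^{q_0}\subset\ell^{q_1}$, and hence
\begin{equation}\label{inclusion}
\|f\|_{W(p,q_1)}\lesssim\|f\|_{W(p,q_0)}.
\end{equation}
\end{itemize}

\subsection{Strichartz estimates in Wiener amalgam spaces}
The result to be reproved is the main theorem of \cite{KKS2}.

\begin{thm}[Kim, Koh and Seo]\label{thm1}
Suppose that $n\ge3$, $\frac n4<\sigma<\frac{n-1}2$, $2\le\widetilde q<q<\infty$ and
\begin{equation}\label{ass}
\frac{2n}{n-2\sigma}<r\le\widetilde r<
\begin{cases}
\frac4{n-4\sigma+1}&\text{if}\quad\sigma<\frac n4+\frac1{2(n-1)},\\
\frac{2n}{n-2\sigma-1}&\text{if}\quad\sigma\ge\frac n4+\frac1{2(n-1)}.
\end{cases}
\end{equation}
Then the estimate
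\begin{equation}\label{T}
\|U(t)f\|_{W(\widetilde q,q)_tW(\widetilde r,r)_x}\lesssim\|f\|_{\dot H^\sigma}
\end{equation}
holds provided that
\begin{equation}\label{c1}
\frac1{\widetilde q}+\frac{n-1}{\widetilde r}>\frac n2-\sigma\quad\text{and}\quad\frac1q+\frac nr=\frac n2-\sigma.
\end{equation}
\end{thm}

We obtain it as a special case of the following statement.

\begin{thm}\label{thm2}
Let $n\ge2$ and $0<\sigma<n/2$, and let $(p,\widetilde r)$ be wave-admissible with regularity $\sigma$.
Then \eqref{T} holds provided that
\begin{equation}\label{c2}
1\le\widetilde q\le p\le q<\infty\quad\text{and}\quad\frac1q+\frac nr=\frac n2-\sigma.
\end{equation}
\end{thm}

\begin{rem}
The proof of Theorem \ref{thm2} uses \eqref{classical} for the pair $(p,\widetilde r)$.
For the pairs arising from Theorem \ref{thm1}, we prove this estimate directly in Section \ref{sec4}.
Our proof of Theorem \ref{thm1} therefore quotes no dispersive or Strichartz estimate.
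Its deepest ingredients are the Sobolev and Hardy--Littlewood--Sobolev inequalities.
\end{rem}

\begin{rem}
The condition $\widetilde q\le p$ reads $1/\widetilde q+n/\widetilde r\ge n/2-\sigma$.
It is weaker than the first condition in \eqref{c1}, and it is necessary for \eqref{T}.
Indeed, take a Schwartz function $g$ with $g(0)\ne0$, and let $f=g(\lambda\,\cdot)$ with $\lambda\to\infty$.
Then $|U(t)f(x)|\gtrsim1$ for $|x|,|t|\le c/\lambda$.
Thus the left side of \eqref{T} is $\gtrsim\lambda^{-1/\widetilde q-n/\widetilde r}$, while the right side is $C\lambda^{\sigma-n/2}$.
\end{rem}

The paper \cite{KKS2} also contains retarded estimates and an application to nonlinear equations, which we do not revisit.

\medskip

\noindent\textit{Outline of the paper.}
Section \ref{sec2} derives both theorems, by H\"older's inequality, from \eqref{classical} and a local-in-time estimate (Proposition \ref{local}).
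The latter is proved in Section \ref{sec3}.
Section \ref{sec4} proves the cases of \eqref{classical} needed for Theorem \ref{thm1}, and a reader who accepts \eqref{classical} may skip it.

\medskip

We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on $n$, the exponents and the windows.
The Fourier transform is $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$, and
$\|f\|_{\dot H^\sigma}=\||\nabla|^\sigma f\|_{L^2}$, $\|f\|_{H^\sigma}=\|(1+|\nabla|)^\sigma f\|_{L^2}$.
For $a\in\mathbb{R}$ we set $I_a=[a-1,a+1]$.
By density and Fatou's lemma it suffices to consider Schwartz data $f$.

\section{Homogeneous estimates}\label{sec2}

\subsection{Proof of Theorem \ref{thm2}}
Our starting point is the classical estimate for the pair $(p,\widetilde r)$,
\begin{equation}\label{S}
\|U(t)g\|_{L^p_tL^{\widetilde r}_x}\lesssim\|g\|_{\dot H^\sigma}.
\end{equation}
Let $r_0=2n/(n-2\sigma)>2$ be the Sobolev exponent, so that $\dot H^\sigma\subset L^{r_0}$ (see \cite[Chapter V]{St}).
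In the next section we draw the following consequence from \eqref{S}.

\begin{prop}\label{local}
Let $0<\sigma<n/2$ and $2\le p,\widetilde r<\infty$, and suppose that \eqref{S} holds. Then, uniformly in $a\in\mathbb{R}$,
\begin{equation}\label{L}
\|U(t)f\|_{L^p_t(I_a;W(\widetilde r,r_0))}\lesssim\|f\|_{\dot H^\sigma}.
\end{equation}
\end{prop}

Granting this, put $u(t)=U(t)f$ and $\theta=p/q\in(0,1]$.
The scaling conditions say that $1/q=n/r_0-n/r$ and $1/p=n/r_0-n/\widetilde r$. Since $1/q=\theta/p$, they give
\begin{equation*}
\frac1r=\frac\theta{\widetilde r}+\frac{1-\theta}{r_0}.
\end{equation*}
H\"older's inequality for the function $y\mapsto\|u(t)\tau_y\varphi\|_{L^{\widetilde r}}$, together with \eqref{equal}, now shows that
\begin{equation*}
\|u(t)\|_{W(\widetilde r,r)}\lesssim\|u(t)\|_{L^{\widetilde r}}^{\theta}\,\|u(t)\|_{W(\widetilde r,r_0)}^{1-\theta}.
\end{equation*}
By H\"older's inequality in $t$ and \eqref{L},
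\begin{equation*}
\|u\|_{L^p(I_a;W(\widetilde r,r))}\lesssim\|u\|_{L^p(I_a;L^{\widetilde r})}^{\theta}\,\|f\|_{\dot H^\sigma}^{1-\theta}.
\end{equation*}
The time window translated by $a$ is supported in $I_a$. Using $\widetilde q\le p$, then $\theta q=p$, and finally \eqref{S}, we conclude that
\begin{align*}
\|u\|_{W(\widetilde q,q)_tW(\widetilde r,r)_x}^q
&\lesssim\int_{\mathbb{R}}\|u\|_{L^p(I_a;W(\widetilde r,r))}^q\,da
\lesssim\|f\|_{\dot H^\sigma}^{q-p}\int_{\mathbb{R}}\int_{I_a}\|u(t)\|_{L^{\widetilde r}}^p\,dt\,da\\
&=2\|f\|_{\dot H^\sigma}^{q-p}\,\|u\|_{L^p_tL^{\widetilde r}_x}^p
\lesssim\|f\|_{\dot H^\sigma}^q.
\end{align*}
This is \eqref{T}.\qed

\medskip

Interpolation with the classical estimates was used in \cite{CN2,KKS2} to extend amalgam estimates which had first been proved by kernel computations.
The step above is an elementary form of this device, with \eqref{L} as the other endpoint.

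\subsection{Proof of Theorem \ref{thm1}}
Define $p$ by $1/p=n/2-\sigma-n/\widetilde r$.
The first condition in \eqref{c1} gives $1/p<1/\widetilde q$, while the second one and $r\le\widetilde r$ give $1/p\ge1/q$.
Hence $2\le\widetilde q<p\le q<\infty$, and \eqref{c2} holds.
Next, because
\begin{equation*}
\frac{n-2\sigma-1}{2n}-\frac{n-4\sigma+1}4=\frac{n-1}n\Big(\sigma-\frac n4-\frac1{2(n-1)}\Big),
\end{equation*}
both cases of \eqref{ass} imply $1/\widetilde r>(n-4\sigma+1)/4$.
As $1/p+(n-1)/\widetilde r=n/2-\sigma-1/\widetilde r$, we arrive at
\begin{equation}\label{range}
2<p<\infty,\quad4<\widetilde r<\infty\quad\text{and}\quad\frac1p+\frac{n-1}{\widetilde r}<\frac{n-1}4.
\end{equation}
In particular $(p,\widetilde r)$ is wave-admissible with regularity $\sigma$, and Theorem \ref{thm2} applies.\qed

\section{Local-in-time estimates}\label{sec3}

We turn to the proof of Proposition \ref{local}.
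Fix a Schwartz function $\psi$ with $\widehat\psi=1$ on the unit ball, and write $f=\psi*f+h$.
Since $\widehat h=(1-\widehat\psi)\widehat f$ vanishes on the unit ball, $\|h\|_{H^\sigma}\lesssim\|f\|_{\dot H^\sigma}$.

\subsection{Low frequencies}
The function $\Psi(z)=\sup_{|w|\le1}|\psi(z+w)|$ is integrable, and $|\psi*g|\le(\Psi*|g|)(y)$ on the support of $\tau_y\varphi$ for any $g$.
Since $U(t)(\psi*f)=\psi*U(t)f$, Young's and Sobolev's inequalities give, for every $t$,
\begin{equation*}
\|U(t)(\psi*f)\|_{W(\widetilde r,r_0)}\lesssim\big\|\Psi*|U(t)f|\big\|_{L^{r_0}}\lesssim\|U(t)f\|_{\dot H^\sigma}=\|f\|_{\dot H^\sigma}.
\end{equation*}
Taking the $L^p(I_a)$-norm bounds the contribution of $\psi*f$ to \eqref{L}.

\subsection{High frequencies}
By \eqref{inclusion} and Minkowski's inequality (recall that $r_0\ge2$ and $p\ge2$),
\begin{equation*}
\|U(t)h\|_{L^p_t(I_a;W(\widetilde r,r_0))}\lesssim\|U(t)h\|_{L^p_t(I_a;W(\widetilde r,2))}
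\le\Big\|\,\|\tau_y\varphi\,U(t)h\|_{L^p_t(I_a;L^{\widetilde r})}\Big\|_{L^2_y}.
\end{equation*}
So it remains to prove that
\begin{equation}\label{H}
\Big\|\,\|\tau_y\varphi\,U(t)h\|_{L^p_t(I_a;L^{\widetilde r})}\Big\|_{L^2_y}\lesssim\|h\|_{H^\sigma}.
\end{equation}
As is usual when localizing Strichartz estimates (compare \cite{SS}), we use Duhamel's formula to write the cut-off wave as a superposition of free waves.
Set
\begin{equation*}
v_y(t)=U(-t)\big(\tau_y\varphi\,U(t)h\big),
\end{equation*}
which is a smooth function of $t$ with values in $H^\sigma$. Then
\begin{equation*}
\tau_y\varphi\,U(t)h=U(t)v_y(a)+\int_a^tU(t)\,\partial_sv_y(s)\,ds.
\end{equation*}
For $t\in I_a$ we take the $L^{\widetilde r}_x$-norm inside the integral and enlarge the range of $s$ to $I_a$.
Minkowski's inequality in $t$ and \eqref{S} then yield
\begin{equation*}
\|\tau_y\varphi\,U(t)h\|_{L^p_t(I_a;L^{\widetilde r})}\lesssim\|v_y(a)\|_{\dot H^\sigma}+\int_{I_a}\|\partial_sv_y(s)\|_{\dot H^\sigma}\,ds.
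\end{equation*}
After taking the $L^2_y$-norm, we see that \eqref{H} follows from
\begin{equation}\label{P}
\sup_{s\in\mathbb{R}}\int_{\mathbb{R}^n}\|\partial_s^jv_y(s)\|_{\dot H^\sigma}^2\,dy\lesssim\|h\|_{H^\sigma}^2,\qquad j=0,1.
\end{equation}

To verify \eqref{P}, put $\omega=|\xi-\eta|-|\xi|$. The spatial Fourier transform of $\partial_s^jv_y(s)$ at $\xi$ is
\begin{equation*}
\frac1{(2\pi)^n}\int_{\mathbb{R}^n}e^{-iy\cdot\eta}\,(i\omega)^je^{is\omega}\,\widehat\varphi(\eta)\,\widehat h(\xi-\eta)\,d\eta.
\end{equation*}
For fixed $\xi$ this is itself a Fourier transform, from $\eta$ to $y$.
We apply Plancherel's theorem in $y$, and use $|\omega|\le|\eta|$ and $|\xi|\le(1+|\eta|)(1+|\xi-\eta|)$, to get
\begin{align*}
\int_{\mathbb{R}^n}\|\partial_s^jv_y(s)\|_{\dot H^\sigma}^2\,dy
&=\frac1{(2\pi)^{2n}}\iint|\xi|^{2\sigma}|\omega|^{2j}\,|\widehat\varphi(\eta)|^2\,|\widehat h(\xi-\eta)|^2\,d\eta\,d\xi\\
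&\le\|\varphi\|_{H^{\sigma+1}}^2\|h\|_{H^\sigma}^2.
\end{align*}
This proves \eqref{P}, and with it Proposition \ref{local}.\qed

\section{The classical estimates}\label{sec4}

To make the proof of Theorem \ref{thm1} self-contained, we finally prove \eqref{S} when \eqref{range} holds and $1/p+n/\widetilde r=n/2-\sigma$.
This is the standard $TT^*$ argument (see \cite{GV,KT}), in which the radial inequality of Strauss \cite{Sa} takes the place of stationary phase.

Choose $0\le\beta\in C_0^\infty((1,2))$ with $\int\rho^{2\sigma-1}\beta(\rho)d\rho=1$, and define the radial Schwartz function $k_t$ by
$\widehat{k_t}(\xi)=e^{it|\xi|}\beta(|\xi|)$.
The norms $\|k_t\|_{L^\infty}$, $\|k_t\|_{L^2}$ and $\|\nabla k_t\|_{L^2}$ are bounded uniformly in $t$. We claim that
\begin{equation}\label{decay}
\|k_t\|_{L^\infty}\lesssim(1+|t|)^{-\frac{n-1}2}.
\end{equation}
We may assume $|t|\ge1$. If $|x|\le|t|/2$, then $|t+x\cdot\xi'|\ge|t|/2$ in the formula
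\begin{equation*}
k_t(x)=\frac1{(2\pi)^n}\int_{\mathbb{S}^{n-1}}\int_1^2e^{i\rho(t+x\cdot\xi')}\beta(\rho)\rho^{n-1}\,d\rho\,d\xi',
\end{equation*}
and $n$ integrations by parts in $\rho$ give $|k_t(x)|\lesssim|t|^{-n}$.
If $|x|\ge|t|/2$, we regard $k_t$ as a function of the radius. The fundamental theorem of calculus and the Cauchy--Schwarz inequality give
\begin{equation*}
|x|^{n-1}|k_t(x)|^2\le2\int_{|x|}^\infty|k_t|\,|\partial_\rho k_t|\,\rho^{n-1}d\rho\lesssim\|k_t\|_{L^2}\|\nabla k_t\|_{L^2}\lesssim1.
\end{equation*}
Thus \eqref{decay} holds. By H\"older's inequality and \eqref{range},
\begin{equation*}
\|k_t\|_{L^{\widetilde r/2}}\le\|k_t\|_{L^2}^{4/\widetilde r}\|k_t\|_{L^\infty}^{1-4/\widetilde r}\lesssim(1+|t|)^{-\delta},
\qquad\delta:=\frac{n-1}2\Big(1-\frac4{\widetilde r}\Big)>\frac2p.
\end{equation*}

Our choice of $\beta$ gives $|\xi|^{-2\sigma}=\int_0^\infty\lambda^{-2\sigma}\beta(|\xi|/\lambda)\,d\lambda/\lambda$. Hence, for Schwartz $g$,
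\begin{equation*}
|\nabla|^{-2\sigma}U(t)g=\int_0^\infty\lambda^{n-2\sigma}\,k_{\lambda t}(\lambda\,\cdot)*g\,\frac{d\lambda}\lambda.
\end{equation*}
Since $n-2\sigma-2n/\widetilde r=2/p$ and $0<2/p<\delta$, Young's inequality shows that for $t\neq0$
\begin{equation*}
\big\||\nabla|^{-2\sigma}U(t)g\big\|_{L^{\widetilde r}}
\lesssim\|g\|_{L^{\widetilde r'}}\int_0^\infty\frac{\lambda^{2/p}}{(1+\lambda|t|)^\delta}\,\frac{d\lambda}\lambda
=C|t|^{-2/p}\|g\|_{L^{\widetilde r'}}.
\end{equation*}
For $F\in C_0^\infty(\mathbb{R}^{n+1})$ it follows that
\begin{align*}
\bigg\|\int_{\mathbb{R}}U(-s)F(s)\,ds\bigg\|_{\dot H^{-\sigma}}^2
&=\iint\big\langle|\nabla|^{-2\sigma}U(t-s)F(s),F(t)\big\rangle\,ds\,dt\\
&\lesssim\iint\frac{\|F(s)\|_{L^{\widetilde r'}}\|F(t)\|_{L^{\widetilde r'}}}{|t-s|^{2/p}}\,ds\,dt
\lesssim\|F\|_{L^{p'}_tL^{\widetilde r'}_x}^2.
\end{align*}
The last step is the Hardy--Littlewood--Sobolev inequality \cite[p.~119]{St}:
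for $2<p<\infty$, convolution with $|t|^{-2/p}$ maps $L^{p'}(\mathbb{R})$ to $L^p(\mathbb{R})$.
By duality we obtain \eqref{S}.\qed

\end{document}
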